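\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Exp}{\mathrm{Exp}\,}
\DeclareMathOperator{\dist}{dist}

\title[Mityagin's problem and the Kruglov property]
{Mityagin's problem and the Kruglov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a separable rearrangement invariant (r.i.) space on $[0,1]$. We prove that $E$ is isomorphic to a r.i.\ space on $(0,\infty)$ if and only if either $E=L^1$ or both $E$ and its K\"othe dual have the Kruglov property. The sufficiency is due to Astashkin; the necessity is new. The criterion extends to all Orlicz spaces, with $L^\infty$ as the only further exception. In particular, $L\log^\alpha L$, $\alpha>0$, is isomorphic to a r.i.\ space on $(0,\infty)$ exactly when $\alpha\ge1$, and the Lorentz space $\Lambda_q(\log^{-\alpha}(e/u))$ exactly when $\alpha>q$. We also show that the criterion fails for general nonseparable spaces, and that a separable space may contain its generalized Rosenthal's space without having the Kruglov property.
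\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a rearrangement invariant (r.i.) space on $[0,1]$. Johnson, Maurey, Schechtman and Tzafriri \cite{JMST} associated with $E$ the r.i.\ space $Z_E$ on $(0,\infty)$ determined by the quasinorm
$$
\|f\|_{Z_E}:=\|f^*\chi_{[0,1]}\|_E+\|f^*\chi_{[1,\infty)}\|_{L^2},
$$
which is equivalent to a norm. Take disjoint sets $A_n\subset(0,\infty)$ with
\begin{equation}\label{sets}
0<m(A_n)\le1,\qquad m(A_n)\to0,\qquad \sum_{n=1}^\infty m(A_n)=\infty.
\end{equation}
The closed span of the functions $\chi_{A_n}$ in $Z_E$ is the generalized Rosenthal's space $\cU_E$. Its isomorphic type is the same for all such sequences \cite[Lemma~8.7]{JMST}. For $E=L^p$, $p>2$, it is the space $X_p$ of \cite{R}.

These constructions are tied to a question of Mityagin \cite{M}, who asked whether a r.i.\ space on $[0,1]$ other than $L^p$ can be isomorphic to a r.i.\ space on $(0,\infty)$. By \cite[Theorem~8.6]{JMST}, we have $E\approx Z_E$ if the Boyd indices of $E$ satisfy $0<\alpha_E\le\beta_E<1$. Astashkin \cite[Theorem~2.4]{A} obtained the same conclusion assuming only that $E$ and its K\"othe dual $E'$ have the Kruglov property (see Section~\ref{prel2}). Recently, Huang, Sukochev and Zanin \cite{HSZ} proved a noncommutative version of this theorem, under the same assumption. What remains of Mityagin's problem is to describe all the spaces for which an isomorphism exists.

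The known necessary conditions are much weaker than Astashkin's sufficient one, and they concern special classes. The space $L\log^\alpha L$ with $0<\alpha<1/2$ is isomorphic to no r.i.\ space on $(0,\infty)$ \cite[Corollary~8.15 and Proposition~8.17]{JMST}, whereas the positive result applies only for $\alpha\ge1$. Astashkin and Curbera \cite[Theorem~5]{AC} proved that a uniformly $2$-disjointly homogeneous r.i.\ space which is isomorphic to a r.i.\ space on $(0,\infty)$ contains $G$, the closure of $L^\infty$ in $\Exp L^2$. This excludes the Lorentz spaces $\Lambda_2(\log^{-\alpha}(e/u))$ with $0<\alpha\le1$, whereas the positive result applies only for $\alpha>2$.

Our main result, Theorem~\ref{main}, is the converse of Astashkin's theorem: \emph{a separable r.i.\ space $E\ne L^1$ on $[0,1]$ is isomorphic to a r.i.\ space on $(0,\infty)$ if and only if both $E$ and $E'$ have the Kruglov property.} The same condition is necessary and sufficient for $Z_E$ to be isomorphic to a complemented subspace of $E$. If one of the Boyd indices is trivial, then $Z_E$ is the only possible representation of $E$ on the semi-axis. The theorem also covers a class of nonseparable spaces that includes all Orlicz spaces other than $L^\infty$. It closes both gaps mentioned above (Corollaries~\ref{orlicz} and~\ref{lorentz}).

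The proof is based on the images of short dyadic intervals under an isomorphism. Suppose that a Boyd index of $E$ is trivial. We show that, inside every unit interval, the maximum of these images stays away from zero on a set whose measure does not depend on the unit interval. Applying the isomorphism to a random step function, we then bound a sum of independent functions by the sum of their disjoint copies. Comparing the maximum of the images with their square function is an idea from \cite[\S\S5, 6 and Lemma~8.10]{JMST}, developed further in \cite{K,HK}.

In the last section we determine how far these results can be extended. Astashkin and Curbera considered the problem whether an isomorphic embedding of $\cU_E$ into $E$ forces the Kruglov property, and obtained a partial positive result \cite[Theorem~6]{AC}. Theorem~\ref{example} gives a negative answer, even for separable $E$ and complemented embeddings. The K\"othe bidual $H$ of the same space satisfies $H\approx Z_H$ and fails the Kruglov property. So the criterion of Theorem~\ref{main} is false for arbitrary nonseparable spaces; we do not obtain a classification of all of them.

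\section{Preliminaries}

\subsection{Rearrangement invariant spaces}\label{prel1}
All spaces are real, $J$ is $[0,1]$ or $(0,\infty)$, and $m$ is the Lebesgue measure. A \emph{simple} function takes finitely many values and has support of finite measure. We understand r.i.\ spaces in the sense of \cite[\S2.a]{LT2}, where the facts below can be found. Thus a r.i.\ space $F$ on $J$ either has the Fatou property or is the closure of the simple functions in $F''$. On $[0,1]$ this means that it has the Fatou property or is separable. We assume $\|\chi_{[0,1]}\|_F=1$. Equality of spaces is understood up to equivalence of norms, and $\approx$ denotes isomorphism.

The inclusion $F\subset F''$ is isometric, so $0\le f_k\uparrow f\in F$ implies $\|f_k\|_F\to\|f\|_F$. Averaging operators are contractions in $F$. The K\"othe dual $F'$ is a band in $F^*$; we denote the band projection by $R\colon F^*\to F'$ and call the functionals in its kernel \emph{singular}. If $F$ is separable, then $F^*=F'$.

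The fundamental function $\phi_F(t):=\|\chi_{[0,t]}\|_F$ satisfies $\phi_F(t)\phi_{F'}(t)=t$. For a space $E$ on $[0,1]$, we have $\phi_E(0+)=0$ if $E\ne L^\infty$, and $\phi_{E'}(0+)=0$ if $E\ne L^1$. The closure of $L^\infty$ in $E$ is denoted by $E_0$. We have $(Z_E)'=Z_{E'}$, and $Z_E$ inherits separability and the Fatou property from $E$ \cite[Lemma~1]{AC}.

Given a random variable (r.v.) $\xi$ and $s>0$, we write $\sigma_s\xi$ for a function supported on $(0,s)$ whose distribution there is $s$ times that of $\xi$. Functions on $[0,1]$ are regarded as r.v.'s. If $s\le1$, then $\|\xi\|_F\le(2/s)\|\sigma_s\xi\|_F$. The Boyd indices satisfy $0\le\alpha_E\le\beta_E\le1$ and $\alpha_{E'}=1-\beta_E$, and they are the same for $E$ and $E_0$. Moreover, $\alpha_E=0$ if and only if
\begin{equation}\label{boyd}
\sup\{\|\sigma_sf\|_E:\ f\text{ simple},\ \|f\|_E\le1\}=1\quad\text{for all }0<s\le1.
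\end{equation}
We say that $E$ \emph{has a trivial Boyd index} if $\alpha_E=0$ or $\beta_E=1$. For a separable $E$, this happens if and only if the Haar system is not unconditional in $E$ \cite[Theorem~2.c.6]{LT2}.

By the Khintchine inequality, in every Banach lattice
\begin{equation}\label{khin}
\Big\|\Big(\sum_i|x_i|^2\Big)^{1/2}\Big\|\le\sqrt2\,\max_{\pm}\Big\|\sum_i\pm x_i\Big\|.
\end{equation}

We say that a r.i.\ space $E$ on $[0,1]$ has the \emph{$M$-property} if there is a constant $C$ such that, for every finite family $h_1,\dots,h_r\in E$,
\begin{equation}\label{M}
\dist_E\big(\max_i|h_i|,\,E_0\big)\le C\max_i\|h_i\|_E.
\end{equation}
For separable spaces the left-hand side is zero. Every Orlicz space $L_\Phi$ has this property with $C=1$. Indeed, if $\|h_i\|\le1$ and $h=\max_i|h_i|$, then $\int\Phi(h)\le r$, and hence $\int\Phi((h-a)_+)\le1$ for large $a$.

\subsection{The Kruglov property and sums of independent functions}\label{prel2}
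Let $\tau_1,\tau_2,\dots$ be independent r.v.'s uniformly distributed on $[0,1]$, and let $N$ be a Poisson r.v.\ with parameter $1$, independent of them. The formula
$$
Kf:=\sum_{i=1}^Nf(\tau_i)
$$
defines a positive linear operator, the \emph{Kruglov operator}. A r.i.\ space $E$ on $[0,1]$ has the \emph{Kruglov property} if $f\in E$ implies $Kf\in E$, or, equivalently, if $K$ is bounded in $E$; see \cite{B,AS05}. Every space containing some $L^q$, $q<\infty$, has this property, and so does every space with $\alpha_E>0$. The space $\Exp L^p$ has it if and only if $0<p\le1$, and $L^\infty$ does not have it.

We will use the following half of the Johnson--Schechtman inequality \cite[Theorem~1]{JS}, which is valid in every r.i.\ space $E$. If $\xi_1,\dots,\xi_k$ are independent copies of a symmetric r.v.\ $\xi$, then
\begin{equation}\label{JS}
\|\sigma_k\xi\|_{Z_E}\le C\|\xi_1+\dots+\xi_k\|_E,
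\end{equation}
where $C$ does not depend on $k$ or $\xi$.

\begin{lemma}\label{bidual}
Let $E$ be a r.i.\ space on $[0,1]$ such that $\|Kf\|_{E''}\le C\|f\|_E$ for all simple $f\ge0$. Then $E$ and $E''$ have the Kruglov property.
\end{lemma}

\begin{proof}
By monotone convergence, $K$ is bounded in $E''$. It remains to consider a separable $E$. Since $L^\infty$ is dense in $E$ and $|Kf|\le\|f\|_\infty N$, it suffices to show that $N\in E$. The r.v.\ $N_\varepsilon:=K\chi_{[0,\varepsilon]}$ is Poisson with parameter $\varepsilon$. For all $j\ge j_0(\varepsilon)$ we have, with $i=\lceil j/2\rceil$,
$$
\PP(N\ge j)\le\frac1{j!}\le\frac{\varepsilon^i}{e\,i!}\le\PP(2N_\varepsilon\ge j).
$$
Hence $\|N\chi_{\{N\ge j_0\}}\|_{E''}\le2C\phi_E(\varepsilon)$, which tends to zero with $\varepsilon$. So $N$ belongs to the closure of $L^\infty$ in $E''$, that is, to $E$.
\end{proof}

\section{Images of dyadic intervals and sums of independent functions in r.i.\ spaces}

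Denote by $\cD_n^k$ the family of dyadic intervals of length $2^{-n}$ contained in $[0,k]$, and by $\cS^k$ the linear span of $\{\chi_I:\ I\in\cD_n^k,\ n\in\N\}$. For $k=1$ we write $\cD_n$ and $\cS$. All random functions below are defined on finite probability spaces.

\begin{lemma}\label{lln}
Let $F$ be a r.i.\ space on $J$, let $\zeta$ be a simple r.v., and let $Q_n\subset J$ be sets of the same measure $s\in(0,\infty)$. Let $\zeta_n$ be random functions vanishing outside $Q_n$ such that $\zeta_n(t)$ is distributed as $\zeta$ for each $t\in Q_n$. Suppose that $\zeta_n(t)$ and $\zeta_n(t')$ are independent for all $(t,t')\in Q_n^2$ outside a set whose measure tends to zero. Then the norms $\|\zeta_n\|_F$ are uniformly bounded, and
$$
\PP\big(\|\zeta_n\|_F>2\|\sigma_s\zeta\|_F\big)\to0.
$$
\end{lemma}

\begin{proof}
Clearly, $\|\zeta_n\|_F\le\|\zeta\|_\infty\phi_F(s)$. For each of the finitely many values $c$ of $\zeta$, the r.v.\ $m\{t\in Q_n:\zeta_n(t)=c\}$ has mean $s\PP(\zeta=c)$. Its variance does not exceed the measure of the exceptional set of pairs. So, with probability tending to one, it is at most $2s\PP(\zeta=c)$ for all $c$. In that case $\zeta_n$ is a sum of two functions whose rearrangements are dominated by that of $\sigma_s\zeta$.
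\end{proof}

\begin{proposition}\label{sample}
Let $X$ and $F$ be r.i.\ spaces with $\phi_X(0+)=0$, and let $k\in\N$ (with $k=1$ if $X$ is a space on $[0,1]$). Let $U\colon\cS^k\to F$ be a linear map such that $\|Uf\|_F\le\lambda\|f\|_X$. Suppose that $a,s>0$ and $l\in\N$ are such that, for infinitely many $n$,
$$
m\big\{t:\ |U\chi_I(t)|\ge a\text{ for at least $l$ intervals }I\in\cD_n^k\big\}\ge s.
$$
Then, for every symmetric simple r.v.\ $\xi$ and its independent copies $\xi_i$,
\begin{equation}\label{sampleineq}
a\,\|\sigma_s(\xi_1+\dots+\xi_l)\|_F\le4\lambda\|\sigma_k\xi\|_X.
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta:=\xi_1+\dots+\xi_l$. Fix a real function $\psi$ such that $\EE\,\eta\psi(\eta)\ge0$. For each $n$ as in the hypothesis, choose a set $Q_n$ of measure $s$ and, measurably in $t\in Q_n$, distinct intervals $I_1(t),\dots,I_l(t)\in\cD_n^k$ with $|U\chi_{I_i(t)}(t)|\ge a$. Let $\theta_i(t)$ be the sign of $U\chi_{I_i(t)}(t)$. Take independent copies $\xi_I$, $I\in\cD_n^k$, of $\xi$, and define the random functions
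$$
f_n:=\sum_{I\in\cD_n^k}\xi_I\chi_I,\qquad
g_n(t):=\chi_{Q_n}(t)\,\psi\Big(\sum_{i=1}^l\theta_i(t)\xi_{I_i(t)}\Big).
$$

Fix $t\in Q_n$. If $I$ is none of the intervals $I_i(t)$, then $\EE\,\xi_Ig_n(t)=0$. The r.v.'s $\theta_i(t)\xi_{I_i(t)}$, $i\le l$, are independent copies of $\xi$, so $\EE\,\theta_i(t)\xi_{I_i(t)}g_n(t)=l^{-1}\EE\,\eta\psi(\eta)$ for every $i$. Therefore
$$
\EE\,Uf_n(t)g_n(t)=\frac1l\sum_{i=1}^l|U\chi_{I_i(t)}(t)|\cdot\EE\,\eta\psi(\eta)\ge a\,\EE\,\eta\psi(\eta).
$$
Integrating over $Q_n$, we obtain
\begin{equation}\label{test}
as\,\EE\,\eta\psi(\eta)\le\lambda\,\EE\big(\|f_n\|_X\|g_n\|_{F'}\big).
\end{equation}

Lemma~\ref{lln} clearly applies to $f_n$. To apply it to $g_n$, let $\mu_n$ be the maximum of $m\{|U\chi_I|\ge a\}$ over $I\in\cD_n^k$. Since $a\phi_F(\mu_n)\le\lambda\phi_X(2^{-n})$, we have $\mu_n\to0$. The r.v.'s $g_n(t)$ and $g_n(t')$ are independent unless some interval is chosen both at $t$ and at $t'$. For a fixed $t$, this happens on a set of points $t'$ of measure at most $l\mu_n$. Thus the lemma applies, and passing to the limit in \eqref{test} gives
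$$
as\,\EE\,\eta\psi(\eta)\le4\lambda\|\sigma_k\xi\|_X\|\sigma_s(\psi(\eta))\|_{F'}.
$$
The norm of the simple function $\sigma_s\eta$ in $F$ can be computed on elements of $F'$ that vanish outside $(0,s)$ and are constant on its level sets in $(0,s)$. Hence, taking the supremum over $\psi$, we get \eqref{sampleineq}.
\end{proof}

\section{Factorization of the identity: the case when a Boyd index of $E$ is trivial}\label{fact}

Let $E$ be a r.i.\ space on $[0,1]$ and $F$ a r.i.\ space on $J$. Given linear maps $U\colon\cS\to F$ and $V\colon\cS\to F'$, we set
$$
\rho_n:=\sum_{I\in\cD_n}U\chi_I\cdot V\chi_I,\qquad
u_n:=\max_{I\in\cD_n}|U\chi_I|,\qquad v_n:=\max_{I\in\cD_n}|V\chi_I|.
$$
We call $(U,V)$ a \emph{$\lambda$-pair from $E$ to $F$} if
$$
\|Uf\|_F\le\lambda\|f\|_E,\quad\|Vf\|_{F'}\le\lambda\|f\|_{E'}\quad(f\in\cS),
\qquad\lim_{n\to\infty}\int_J\rho_n=1.
$$
The basic example is $(T,S^*)$, where $F$ is separable and $T\colon E\to F$, $S\colon F\to E$ are operators with $ST=\mathrm{Id}$. For every $\lambda$-pair, the identity $\phi_E(t)\phi_{E'}(t)=t$ and \eqref{khin} give
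\begin{equation}\label{bounds}
\|\rho_n\|_{L^1}\le\lambda^2,\qquad\|u_n\|_F\le\sqrt2\lambda,\qquad\|v_n\|_{F'}\le\sqrt2\lambda.
\end{equation}

Throughout this section, \emph{$E$ has a trivial Boyd index, $E\ne L^1$, $E\ne L^\infty$, and $(U,V)$ is a $\lambda$-pair from $E$ to $F$.}

\begin{lemma}\label{compact}
The sequence $\{\rho_n\}$ is relatively weakly compact in $L^1(J)$.
\end{lemma}

\begin{proof}
Suppose not. A bounded subset of $L^1$ that is not relatively weakly compact contains a sequence equivalent to the unit vector basis of $\ell^1$ \cite[Theorem~5.2.9]{AK}. So there are $n_1<n_2<\cdots$ and $c>0$ such that $\|\sum_kc_k\rho_{n_k}\|_{L^1}\ge c\sum_k|c_k|$ for all finitely supported $(c_k)$. We will deduce that the Haar system is unconditional in $E_0$, which is impossible.

Let $h_1,\dots,h_d$ be the first $d$ nonconstant Haar functions in their natural order, and let $f=\sum_{k=1}^d a_kh_k$, $g=\sum_{k=1}^d b_kh_k$. The family $(h_k)$ has the same joint distribution as a family
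$$
H_k(\epsilon_1,\dots,\epsilon_k)=G_k(\epsilon_1,\dots,\epsilon_{k-1})\,\epsilon_k,\qquad G_k\in\{0,1\},
$$
of functions of independent random signs: the $k$th sign is used to halve the support of the $k$th function.

Fix $j\in\N$ and attach an independent random sign $\epsilon_I$ to every interval $I\in\cD_{n_{j+1}}\cup\dots\cup\cD_{n_{j+d}}$. For $I\in\cD_{n_{j+k}}$ put $\zeta_I:=H_k(\epsilon_{I_1},\dots,\epsilon_{I_k})$, where $I_i$ is the interval of $\cD_{n_{j+i}}$ containing $I$. Then $\EE\zeta_I^2=\|h_k\|_{L^2}^2$. The r.v.'s $\zeta_I$ are pairwise orthogonal: if $I\ne I'$ and $m(I)\le m(I')$, then $\zeta_I$ is odd in $\epsilon_I$, while $\zeta_{I'}$ does not depend on $\epsilon_I$. Consequently, the random functions
$$
f_j:=\sum_{k=1}^da_k\sum_{I\in\cD_{n_{j+k}}}\zeta_I\chi_I,\qquad
g_j:=\sum_{k=1}^db_k\sum_{I\in\cD_{n_{j+k}}}\zeta_I\chi_I
$$
satisfy
$$
\EE\,(Uf_j\cdot Vg_j)=\sum_{k=1}^da_kb_k\|h_k\|_{L^2}^2\,\rho_{n_{j+k}}.
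$$
Taking norms in $L^1$, we get
$$
c\sum_{k=1}^d|a_kb_k|\,\|h_k\|_{L^2}^2\le\lambda^2\,\EE\big(\|f_j\|_E\|g_j\|_{E'}\big).
$$
For each $t$, the r.v.'s $f_j(t)$ and $g_j(t)$ are distributed as $f$ and $g$, respectively. Values at points of different intervals of $\cD_{n_{j+1}}$ are independent. Letting $j\to\infty$, we infer from Lemma~\ref{lln} that
$$
c\sum_{k=1}^d|a_kb_k|\,\|h_k\|_{L^2}^2\le4\lambda^2\|f\|_E\|g\|_{E'}.
$$
Any element of the span of $h_1,\dots,h_d$ is normed by some $g$ from the same span with $\|g\|_{E'}\le2$ (average a norming function and subtract its mean). Thus $\|\sum_k\pm a_kh_k\|_E\le8\lambda^2c^{-1}\|f\|_E$ for all signs, as claimed.
\end{proof}

\begin{lemma}\label{max}
There is $r\in\N$, depending only on $E$ and $\lambda$, such that for all sufficiently large $n$
$$
|\rho_n|\le r\,u_nv_n+e_n,\qquad\text{where }e_n\ge0,\ \ \|e_n\|_{L^1}\le1/4.
$$
\end{lemma}

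\begin{proof}
If the $L^2$-norm were dominated on $\cS$ by the norms of both $E$ and $E'$, duality would give $E_0=L^2$, which has nontrivial indices. As the argument is symmetric in $U$ and $V$, we may assume that there is $f\in\cS$ with $\|f\|_{L^2}=1$ and $\|f\|_E\le1/(16\lambda^2)$. Fix an integer $r\ge\|f\|_{L^4}^4$. Let $n$ be so large that $2^n\ge r$ and $f=\sum_{I\in\cD_n}f_I\chi_I$ with scalars $f_I$.

Let $\beta(t)$ be the $r$th largest of the numbers $|U\chi_I(t)|$, $I\in\cD_n$, and put
$$
b_I:=\min(|U\chi_I|,\beta)^2,\qquad b:=\sum_{I\in\cD_n}b_I.
$$
Then $b\ge r\max_Ib_I$. For a uniformly distributed permutation $\pi$ of $\cD_n$, consider $Z:=\sum_Ib_If_{\pi(I)}^2$. Since $\sum_If_I^2=2^n$ and $\sum_If_I^4\ge2^n$, we have $\EE f_{\pi(I)}^2f_{\pi(I')}^2\le1$ for $I\ne I'$. So, pointwise on $J$,
$$
\EE Z=b,\qquad\EE Z^2\le b^2+\|f\|_{L^4}^4\sum_Ib_I^2\le2b^2.
$$
H\"older's inequality $\EE Z\le(\EE Z^{1/2})^{2/3}(\EE Z^2)^{1/3}$ now yields $b^{1/2}\le\sqrt2\,\EE Z^{1/2}$. On the other hand, by \eqref{khin}, for every $\pi$
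$$
\|Z^{1/2}\|_F\le\Big\|\Big(\sum_If_{\pi(I)}^2|U\chi_I|^2\Big)^{1/2}\Big\|_F\le\sqrt2\lambda\|f\|_E.
$$
Hence $\|b^{1/2}\|_F\le2\lambda\|f\|_E$.

At each point, fewer than $r$ intervals satisfy $|U\chi_I|>\beta$. Estimating the other terms of $\rho_n$ by the Cauchy--Schwarz inequality, we get $|\rho_n|\le ru_nv_n+e_n$ with $e_n:=b^{1/2}(\sum_I|V\chi_I|^2)^{1/2}$. Finally, $\|e_n\|_{L^1}\le2\sqrt2\lambda^2\|f\|_E<1/4$, again by \eqref{khin}.
\end{proof}

For separable spaces, results of the following type go back to \cite[Theorem~6.1]{JMST} and \cite{K}. We include the proof, which is short at this point.

\begin{proposition}\label{local}
The norms of $E$ and $F$ are equivalent on simple functions supported on $[0,1]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{compact} and the Dunford--Pettis criterion, there is $L\ge1$ such that the integral of $\min(|\rho_n|,L)$ over $J\cap(0,L)$ is at least $3/4$ for all large $n$. By Lemma~\ref{max}, the integral of $\min(ru_nv_n,L)$ over this set is at least $1/2$. Therefore
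$$
m\{ru_nv_n\ge1/(4L)\}\ge2s,\qquad\text{where }s:=1/(8L).
$$
In view of \eqref{bounds}, there is $M$ such that $m\{u_n>M\}\le s$ and $m\{v_n>M\}\le s$ for all $n$. So, with $a:=1/(4rLM)$, each of the sets $\{u_n\ge a\}$ and $\{v_n\ge a\}$ has measure at least $s$ for large $n$.

Apply Proposition~\ref{sample} with $k=l=1$ to $U$ and to $V$. Every simple function on $[0,1]$ has the same rearrangement as a symmetric one, so we obtain $\|f\|_F\le C\|f\|_E$ and $\|f\|_{F'}\le C\|f\|_{E'}$ for all such functions. By duality, the second estimate gives $\|f\|_E\le C\|f\|_F$.
\end{proof}

The constants $a$ and $s$ in this proof depend on the pair. The next statement removes this dependence when $F=E$.

\begin{proposition}\label{uniform}
There is $\delta\in(0,1)$, depending only on $E$ and $\lambda$, such that for every $\lambda$-pair from $E$ to $E$
$$
m\{u_n\ge\delta,\ v_n\ge\delta\}\ge\delta\qquad\text{for all sufficiently large }n.
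$$
\end{proposition}

\begin{proof}
Suppose that $\alpha_E=0$. Otherwise $\alpha_{E'}=0$, and we interchange $U$ with $V$ and $E$ with $E'$.

We claim that $m\{u_n\ge5\lambda\}\to0$. If this measure were at least $s>0$ for infinitely many $n$, Proposition~\ref{sample} with $k=l=1$ would give $5\|\sigma_sf\|_E\le4\|f\|_E$ for all simple $f$, contrary to \eqref{boyd}.

By Lemma~\ref{compact}, the functions $\rho_n$ are uniformly integrable. Hence the integral of $|\rho_n|$ over $\{u_n<5\lambda\}$ is at least $3/4$ for large $n$. Put $Q:=\{u_n\ge\delta,\ v_n\ge\delta\}$. From Lemma~\ref{max} and \eqref{bounds} we get
\begin{align*}
\frac1{2r}\le\int_{\{u_n<5\lambda\}}u_nv_n
&\le\delta\|v_n\|_{L^1}+5\lambda\delta+5\lambda\int_Qv_n\\
&\le7\lambda\delta+8\lambda^2\phi_E(m(Q)).
\end{align*}
Since $\phi_E(0+)=0$, we can choose $\delta$ with $7\lambda\delta+8\lambda^2\phi_E(\delta)<1/(2r)$. Then $m(Q)\ge\delta$.
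\end{proof}

\section{Existence of an isomorphism between $E$ and a r.i.\ space on $(0,\infty)$}

In a nonseparable space, the adjoint of an operator may send characteristic functions to functionals with a singular part. We first show that the $M$-property allows us to discard this part. For separable $E$, the next lemma is trivial.

\begin{lemma}\label{singular}
Let $E\ne L^\infty$ be a r.i.\ space on $[0,1]$ with the $M$-property, and let $F$ be a r.i.\ space isomorphic to $E$. Suppose that linear maps $U\colon\cS\to F$ and $W\colon\cS\to F^*$ satisfy, for all $f,g\in\cS$,
$$
\|Uf\|_F\le\lambda\|f\|_E,\qquad\|Wg\|_{F^*}\le\lambda\|g\|_{E'},\qquad\langle Wg,Uf\rangle=\int_0^1fg.
$$
Then $(U,RW)$ is a $\lambda$-pair from $E$ to $F$.
\end{lemma}

\begin{proof}
If $E$ is separable, then $RW=W$ and $\int\rho_n=1$. So assume that $E$ has the Fatou property. Fix $n$, and set $\psi_I:=W\chi_I-RW\chi_I$ and
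$$
x:=\Big(\sum_{I\in\cD_n}|U\chi_I|^2\Big)^{1/2},\qquad
\psi:=\Big(\sum_{I\in\cD_n}|\psi_I|^2\Big)^{1/2},\qquad\gamma:=\psi(x).
$$
The functional $\psi$ is positive and singular, and $\|\psi\|\le\sqrt2\lambda$ by \eqref{khin}. By the Cauchy--Schwarz inequality in Banach lattices \cite[Proposition~1.d.2]{LT2},
$$
\Big|1-\int_J\rho_n\Big|=\Big|\sum_I\psi_I(U\chi_I)\Big|\le\gamma.
$$
It suffices to prove that $\gamma\le C\phi_E(2^{-n})^{1/2}$, where $C$, here and below, does not depend on $n$. We may assume that $\gamma>0$.

The $\sigma$-order continuous component of $\psi$ at $x$ equals $\inf\{\lim_k\psi(y_k):0\le y_k\uparrow x\}$ \cite[\S1.4]{AB}, and it is zero. So there are functions $x\ge x_k\downarrow0$ with $\psi(x_k)\ge3\gamma/4$. The sets $C_k:=\{x_k>x/4\}$ decrease to a null set, and $x_k\le x/4+x\chi_{C_k}$. Hence $\psi(x\chi_{C_k})\ge\gamma/2$ and $\|x\chi_{C_k}\|_F>\gamma/(3\lambda)$. Since $x\chi_{C_k\setminus C_j}\uparrow x\chi_{C_k}$ as $j\to\infty$, we can select disjoint sets $D_k$ such that
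\begin{equation}\label{Dk}
\|x\chi_{D_k}\|_F\ge\gamma/(3\lambda),\qquad k\in\N.
\end{equation}

Let $T\colon F\to E$ be an isomorphism. For $f\in\cS$ put $z_k(f):=T(\chi_{D_k}Uf)$. By \eqref{khin} and the Fatou property, $h(f):=(\sum_kz_k(f)^2)^{1/2}$ belongs to $E$, and $\|h(f)\|_E\le C\|f\|_E$. In particular, $z_k(f)\to0$ a.e. For a finite set $\mathcal F\subset\cS$, write $w_k:=\max_{f\in\mathcal F}|z_k(f)|$ and $h:=\max_{f\in\mathcal F}h(f)$. For every $a>0$ we have $w_k\le\min(w_k,a)+(h-a)_+$, and $\|\min(w_k,a)\|_E\to0$ because $\phi_E(0+)=0$. Letting $a\to\infty$ and using \eqref{M}, we obtain
$$
\limsup_{k\to\infty}\Big\|\max_{f\in\mathcal F}|z_k(f)|\Big\|_E\le\dist_E(h,E_0)\le C\max_{f\in\mathcal F}\|f\|_E.
$$
Take for $\mathcal F$ first the set of the functions $\chi_I$, $I\in\cD_n$, and then the set of all sums $\sum_I\pm\chi_I$. This gives
\begin{gather*}
\limsup_k\Big\|\max_I|z_k(\chi_I)|\Big\|_E\le C\phi_E(2^{-n}),\\
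\limsup_k\Big\|\sum_I|z_k(\chi_I)|\Big\|_E\le C.
\end{gather*}
The square function of the family $(z_k(\chi_I))_I$ does not exceed the geometric mean of these two functions. So the upper limit of its norms is at most $C\phi_E(2^{-n})^{1/2}$. Finally, Krivine's theorem \cite[Theorem~1.f.14]{LT2}, applied to $T^{-1}$, states that
$$
\|x\chi_{D_k}\|_F\le K_G\|T^{-1}\|\,\Big\|\Big(\sum_Iz_k(\chi_I)^2\Big)^{1/2}\Big\|_E,
$$
where $K_G$ is the Grothendieck constant. Together with \eqref{Dk}, this proves the required bound for $\gamma$.
\end{proof}

\begin{proposition}\label{compl}
Let $E\ne L^1,L^\infty$ be a r.i.\ space on $[0,1]$ with the $M$-property and a trivial Boyd index. Let $Y$ be a r.i.\ space on $(0,\infty)$ whose norm is equivalent to that of $E$ on simple functions supported on $[0,1]$. If $Y$ is isomorphic to a complemented subspace of $E$, then $E$ and $E'$ have the Kruglov property, and the norms of $Y$ and $Z_E$ are equivalent on all simple functions.
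\end{proposition}

\begin{proof}
Take operators $T\colon Y\to E$ and $S\colon E\to Y$ with $ST=\mathrm{Id}$, and let $V\colon Y'\to E'$ be the restriction of $RS^*$. By duality, the norms of $Y'$ and $E'$ are also equivalent on simple functions supported on $[0,1]$. According to Lemma~\ref{singular}, for each $j=0,1,\dots$ the maps
$$
f\mapsto T(f(\cdot-j)),\qquad f\mapsto V(f(\cdot-j))\qquad(f\in\cS)
$$
form a $\lambda$-pair from $E$ to $E$, with $\lambda$ independent of $j$. Let $\delta$ be the constant from Proposition~\ref{uniform}.

Fix $k\in\N$. For all large $n$, each of the first $k$ pairs provides a set $Q_j\subset[0,1]$ with $m(Q_j)\ge\delta$, on which both its maximal functions are at least $\delta$. The function $\nu:=\sum_{j<k}\chi_{Q_j}$ satisfies $0\le\nu\le k$ and $\int\nu\ge k\delta$. Hence
$$
m\{\nu\ge l\}\ge\delta/2,\qquad\text{where }l:=\lceil k\delta/2\rceil.
$$
Thus Proposition~\ref{sample} applies to both $T$ and $V$, with $a=\delta$ and $s=\delta/2$. A sum of $k$ independent copies of a symmetric r.v.\ splits into at most $3/\delta$ sums of at most $l$ copies, and omitting terms from such a sum does not increase its norm. So, for all symmetric simple $\xi$,
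\begin{equation}\label{key}
\Big\|\sum_{i=1}^k\xi_i\Big\|_E\le C\|\sigma_k\xi\|_Y,\qquad
\Big\|\sum_{i=1}^k\xi_i\Big\|_{E'}\le C\|\sigma_k\xi\|_{Y'},
\end{equation}
where $C$ does not depend on $k$ or $\xi$.

Let now $f\ge0$ be a simple function on $[0,1]$. In \eqref{key}, choose $\xi$ symmetric and equimeasurable with $\sigma_{1/k}f$. The characteristic function of $\xi_1+\dots+\xi_k$ is
$$
\Big(1+\frac1k\int_0^1(\cos(\theta f)-1)\Big)^k\longrightarrow\exp\int_0^1(\cos(\theta f)-1).
$$
The limit is the characteristic function of $\Pi_1-\Pi_2$, where $\Pi_1,\Pi_2$ are independent copies of $K(\sigma_{1/2}f)$. Convergence in distribution implies convergence of rearrangements a.e., so the Fatou property of $E''$ gives $\|\Pi_1-\Pi_2\|_{E''}\le C\|f\|_E$. Since $\PP(\Pi_2=0)\ge e^{-1/2}>1/2$, we have $\|\Pi_1\|_{E''}\le2\|\Pi_1-\Pi_2\|_{E''}$. Moreover, $Kf$ is distributed as $\Pi_1+\Pi_2$. Therefore $\|Kf\|_{E''}\le4C\|f\|_E$, and $E$ has the Kruglov property by Lemma~\ref{bidual}. The same reasoning applies to $E'$.

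Finally, every simple function on $(0,\infty)$ is equimeasurable with some $\sigma_k\xi$ as above. So \eqref{JS} and \eqref{key} yield $\|f\|_{Z_E}\le C\|f\|_Y$ and $\|f\|_{Z_{E'}}\le C\|f\|_{Y'}$ for all simple $f$. As $(Z_E)'=Z_{E'}$, the second inequality implies $\|f\|_Y\le C\|f\|_{Z_E}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $E$ be a r.i.\ space on $[0,1]$ that is separable, or is an Orlicz space, or, more generally, has the $M$-property. The following conditions are equivalent:

(i) both $E$ and $E'$ have the Kruglov property;

(ii) $E\approx Z_E$;

(iii) $Z_E$ is isomorphic to a complemented subspace of $E$;

(iv) $E\ne L^1$, $E\ne L^\infty$, and $E$ is isomorphic to a r.i.\ space $Y$ on $(0,\infty)$.

Moreover, if $E$ has a trivial Boyd index, then the space $Y$ in (iv) necessarily equals $Z_E$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is \cite[Theorem~2.4]{A}, valid for every r.i.\ space that is separable or has the Fatou property (see also \cite{HSZ}). Since $L^\infty$ fails the Kruglov property, (i) also implies (iv). The implication (ii)$\Rightarrow$(iii) is obvious.

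If $0<\alpha_E\le\beta_E<1$, then (i) holds, and hence so do all the conditions. So assume that $E$ has a trivial Boyd index.

(iii)$\Rightarrow$(i). The functions $\chi_{[j,j+1]}$ span a complemented copy of $\ell^2$ in $Z_E$. The spaces $L^1$ and $L^\infty$ contain no such subspace, because they have the Dunford--Pettis property. Hence $E\ne L^1,L^\infty$, and Proposition~\ref{compl} applies to $Y=Z_E$.

(iv)$\Rightarrow$(i). Let $T\colon Y\to E$ be an isomorphism. By Lemma~\ref{singular}, the restrictions of $T^{-1}$ and $RT^*$ to $\cS$ form a $\lambda$-pair from $E$ to $Y$ for some $\lambda$. Proposition~\ref{local} shows that $Y$ satisfies the hypothesis of Proposition~\ref{compl}, and (i) follows.

In addition, the norms of $Y$ and $Z_E$ are equivalent on simple functions. If $E$ is separable, these functions are dense in both spaces. If not, then $Y$ is nonseparable, while the closure of the simple functions in $Y$ is separable; so both $Y$ and $Z_E$ have the Fatou property. In either case $Y=Z_E$.
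\end{proof}

The two spaces excluded in (iv) are, of course, isometric to $L^1(0,\infty)$ and $L^\infty(0,\infty)$.

\begin{remark}
Condition (i) implies that the Poisson r.v.\ $N$ belongs to $E$ and to $E'$, and hence that $G\subset E\subset G'$. So Theorem~\ref{main} strengthens \cite[Theorem~4]{AC} and case (ii) of \cite[Theorem~5]{AC}, and removes their assumptions on disjoint sequences.
\end{remark}

\begin{remark}
Let $w_n$ be independent symmetric r.v.'s equimeasurable with $\chi_{A_n}$, where the sets $A_n$ satisfy \eqref{sets}. By \cite[Theorem~1]{AC}, the operator $K$ is bounded from $E$ into $E''$ provided that
$$
\Big\|\sum_{n\in\Delta}a_nw_n\Big\|_E\le C\Big\|\sum_{n\in\Delta}a_n\chi_{A_n}\Big\|_{Z_E}\quad\text{whenever }\sum_{n\in\Delta}m(A_n)\le1.
$$
By Lemma~\ref{bidual}, this inequality implies the Kruglov property for separable spaces as well, and the converse holds by \cite{AS08}. Hence, for spaces with the $M$-property, $E\approx Z_E$ if and only if the inequality holds for both $E$ and $E'$. That is, the sufficient condition in \cite[Theorem~1]{AC} is also necessary.
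\end{remark}

\begin{corollary}\label{orlicz}
Let $\alpha,p>0$. The space $L\log^\alpha L$ is isomorphic to a r.i.\ space on $(0,\infty)$ if and only if $\alpha\ge1$. For each of the spaces $\Exp L^p$ and $(\Exp L^p)_0$, this happens if and only if $p\le1$.
\end{corollary}

\begin{proof}
The spaces $\Exp L^p$ and $L\log^{1/p}L$ are K\"othe dual to each other, and the second one contains $L^2$. The first one has the Kruglov property exactly when $p\le1$, and by Lemma~\ref{bidual} the same is true of its separable part. Apply Theorem~\ref{main}.
\end{proof}

Recall that the Lorentz space $\Lambda_q(\varphi)$, $1\le q<\infty$, is defined by
$$
\|f\|^q=\int_0^1f^*(u)^q\,d\varphi(u)=\int_0^\infty\varphi(m\{|f|>\tau\})\,d(\tau^q).
$$
The function $\log^{-\alpha}(e/u)$ is equivalent to a concave one, so for it this formula gives a norm up to equivalence.

\begin{corollary}\label{lorentz}
Let $1\le q<\infty$ and $\alpha>0$. The space $\Lambda_q(\log^{-\alpha}(e/u))$ is isomorphic to a r.i.\ space on $(0,\infty)$ if and only if $\alpha>q$.
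\end{corollary}

\begin{proof}
Put $\varphi(u):=\log^{-\alpha}(e/u)$. The space $E=\Lambda_q(\varphi)$ is separable and contained in $L^2$, so $E'$ has the Kruglov property. We check that $E$ has it exactly when $\alpha>q$.

Let $f\ge0$. Denote by $M_k$ the $k$th largest of the numbers $f(\tau_1),\dots,f(\tau_N)$, with $M_k=0$ if $N<k$. If $d=m\{f>\tau\}$, then $\PP(M_k>\tau)\le d^k/k!$. Also $\varphi(d^k/k!)\le(2/k)^\alpha\varphi(d)$, because $1+\log k!\ge k/2$. Hence $\|M_k\|\le Ck^{-\alpha/q}\|f\|$, and $Kf=\sum_kM_k\in E$ if $\alpha>q$.

Conversely, let $f=\chi_{[0,1/n]}$. For $k\le n$ we have $\PP(Kf\ge k)\ge e^{-1}n^{-2k}$ and $\varphi(e^{-1}n^{-2k})\ge(2k)^{-\alpha}\varphi(1/n)$. Therefore
$$
\|Kf\|^q\ge2^{-\alpha}\|f\|^q\sum_{k=1}^nk^{q-1-\alpha},
$$
and $K$ is unbounded if $\alpha\le q$.
\end{proof}

\section{Existence of an isomorphic embedding $T\colon\cU_E\to E$ without the Kruglov property}

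We conclude by showing that $Z_E$ cannot be replaced by $\cU_E$ in Theorem~\ref{main}(iii), and that the $M$-property cannot be omitted. The construction adapts the known way of embedding an unconditional basis into a symmetric space; see \cite[\S3.b]{LT1} and \cite[\S2.g]{LT2}. The use of the decomposition method in part (c) is in the spirit of Leung's work on weak $L^p$ spaces \cite{L}.

\begin{theorem}\label{example}
For every r.i.\ space $F\ne L^\infty$ on $[0,1]$ there is a separable r.i.\ space $E$ such that $E''\subset F$ and:

(a) $\cU_E$ is isomorphic to a complemented subspace of $E$;

(b) for any sets $A_n$ satisfying \eqref{sets}, there is an isomorphic embedding $T\colon\cU_E\to E$ such that the functions $T(\chi_{A_n})$ are independent and symmetric;

(c) $E''\approx Z_{E''}$.
\end{theorem}

\begin{proof}
By Pe\l czy\'nski's theorem \cite{P} (see also \cite[Theorem~2.d.10]{LT1}), there is a Banach space $\mathcal L$ with a normalized $1$-unconditional basis $\{e_k\}$ such that every normalized unconditional basic sequence is equivalent to a subsequence of $\{e_k\}$. Put $\varepsilon_k:=2^{-k^2}$ and $t_0:=1$, and choose $t_k>0$, $k\in\N$, so that
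$$
t_k\le2^{-4k}t_{k-1},\qquad\phi_F(t_k)\le2^{-k}\varepsilon_{k+1}.
$$
Define
$$
p_k(f):=\frac{\varepsilon_k}{t_k}\int_0^{t_k}f^*,\qquad
\|f\|_H:=\sup_n\Big\|\sum_{k=1}^np_k(f)e_k\Big\|_{\mathcal L}.
$$
Up to a normalizing factor, which plays no role, this is the norm of a r.i.\ space $H$ with the Fatou property. Since $\phi_H(t)\le\sum_k\varepsilon_k\min(1,t/t_k)$ and $\phi_H(t_k)\ge\varepsilon_k$, the space $H$ is neither $L^\infty$ nor $L^1$. Let $E:=H_0$. Then $E$ is separable and $E''=H$. If $\|f\|_H\le1$, then $f^*(t_k)\le1/\varepsilon_k$, so $f^*\le\sum_{k\ge0}\varepsilon_{k+1}^{-1}\chi_{(0,t_k)}$. This series converges absolutely in $F$, whence $H\subset F$.

Let $y_j$ be functions such that $|y_j|=\varepsilon_j^{-1}\chi_{B_j}$ with $m(B_j)=t_j$. Assume that they are either disjoint and nonnegative, or independent and symmetric. We have $p_k(y_k)=1$. Further, $p_k(y_j)=\varepsilon_k/\varepsilon_j$ for $j<k$, and $p_k(y_j)=\varepsilon_kt_j/(\varepsilon_jt_k)$ for $j>k$. In the latter case $t_j/t_k\le2^{-2(j^2-k^2)}$. Thus
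$$
\sum_k\sum_{j\ne k}p_k(y_j)\le\sum_k\sum_{j\ne k}2^{-|j^2-k^2|}\le1.
$$
The sequence $\{y_j\}$ is $1$-unconditional with respect to each norm $p_k$. So, for all finitely supported $(a_j)$,
$$
|a_k|\le p_k\Big(\sum_ja_jy_j\Big)\le|a_k|+\max_j|a_j|\sum_{j\ne k}p_k(y_j),
$$
and consequently
\begin{equation}\label{univ}
\Big\|\sum_ja_je_j\Big\|_{\mathcal L}\le\Big\|\sum_ja_jy_j\Big\|_H\le2\Big\|\sum_ja_je_j\Big\|_{\mathcal L}.
\end{equation}
In particular, the normalized unconditional basis of $\cU_E$ is equivalent to a subsequence of $\{y_j\}$. For independent $y_j$ this proves (b). For disjoint $y_j$ the subsequence spans the range of an averaging projection in $E$, which proves (a).

To prove (c), take a sequence $\{X_i\}$ of finite-dimensional spaces with $1$-unconditional bases such that every space of this kind is $2$-isomorphic to some $X_i$, and every term is repeated infinitely often. The space $W:=(\sum_iX_i)_{\ell^\infty}$ satisfies $W\approx\ell^\infty(W)\approx W\oplus W$. By \eqref{univ}, the natural basis of $(\sum_iX_i)_{c_0}$ is equivalent to a subsequence $\{y_{j_n}\}$ of the disjoint sequence. By the Fatou property, the pointwise sums $\sum_na_ny_{j_n}$ that belong to $H$ form a subspace isomorphic to $W$. It is complemented by an averaging projection. Thus, if $Y$ is either $H$ or $Z_H$, then $W$ is isomorphic to a complemented subspace of $Y$.

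Conversely, let $P_n$ be the averaging projection over $\cD_n$ if $Y=H$, and over $\cD_n^n$ if $Y=Z_H$. Since $Y$ has the Fatou property and $\phi_{Y'}(0+)=0$, it is the dual of the closure of the simple functions in $Y'$, and $P_nf\to f$ weak$^*$ for each $f\in Y$. The operator $f\mapsto(P_nf)_n$ from $Y$ into $(\sum_nP_nY)_{\ell^\infty}$ therefore has a left inverse, the weak$^*$ limit along a free ultrafilter. Each $P_nY$ has a $1$-unconditional basis. So $Y$ is isomorphic to a complemented subspace of $W$.

Write $W\approx Y\oplus Y_1$ and $Y\approx W\oplus W_1$. Then
$$
W\approx\ell^\infty(Y)\oplus\ell^\infty(Y_1)\approx Y\oplus W\approx W\oplus W\oplus W_1\approx Y.
$$
Hence $H\approx W\approx Z_H$.
\end{proof}

\begin{corollary}
There is a separable r.i.\ space $E$ satisfying (a)--(c) such that $E\not\supset G$ and neither $E$ nor $E''$ has the Kruglov property. This space is isomorphic to no r.i.\ space on $(0,\infty)$, although $E''$ is.
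\end{corollary}

\begin{proof}
Take $F=\Exp L^3$, which contains neither $G$ nor the Poisson r.v.\ $N=K\chi_{[0,1]}$, and apply Theorems~\ref{example} and~\ref{main}.
\end{proof}

In particular, the assumption on disjoint sequences in \cite[Theorem~3]{AC} and the assumption on distributions in \cite[Theorem~6]{AC} cannot be dropped. We do not know whether an isomorphic embedding of the whole space $Z_E$ into a separable space $E$, with no assumption of complementability, implies that $E$ has the Kruglov property.

\end{document}
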